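\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\calclayout

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The pro-$\C$ congruence criterion]{A short proof of the pro-$\C$ congruence criterion for weakly regular branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the criterion of Garrido and Uria-Albizuri for a weakly regular branch group to have the $\C$-congruence subgroup property, where $\C$ is a pseudo-variety of finite groups.
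The proof fixes one finite quotient and computes the eventual image in it of the level stabilizers.
Like the original proof, it uses that the quotients by level stabilizers belong to $\C$.
This assumption is absent from the original statement, and we show by an example that the criterion is false without it.
\end{abstract}

\maketitle

\section{Introduction}

A group of automorphisms of a locally finite rooted tree comes with a natural supply of finite quotients, given by its actions on the levels of the tree.
It has the \emph{congruence subgroup property} if every homomorphism to a finite group factors through one of these actions.
The Grigorchuk group and the Gupta--Sidki groups have this property.
Pervova \cite{pervova} found branch groups that do not, and Bartholdi, Siegenthaler and Zalesskii \cite{bsz} developed methods for computing the kernel that measures the failure.

Some weakly branch groups fail for an elementary reason: they act on each level as a $p$-group, but have finite quotients that are not $p$-groups.
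Garrido and Uria-Albizuri \cite{gu} therefore restricted attention to the quotients lying in a given pseudo-variety $\C$.
The resulting notion is the \emph{$\C$-congruence subgroup property}, or $\C$-CSP.
Taking for $\C$ the finite $p$-groups, they established it for the Basilica group and for the GGS-groups with constant defining vector, and it has since been proved for the $p$-Basilica groups \cite{dfnt}.

The main theorem of \cite{gu} reduces the $\C$-CSP to a question about two sections of the group, and the purpose of this note is to simplify its proof.
Below, $T$ is the $d$-regular rooted tree, and $\psi$ is the usual identification of the first level stabilizer of $\Aut T$ with the product of $d$ copies of $\Aut T$.
See Section~\ref{sec:definitions} for the remaining terminology.

\newcommand{\mainstatement}{%
Let $\C$ be a pseudo-variety of finite groups, and let $G\leq\Aut T$ be weakly regular branch over $R$, with
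\begin{equation*}
G/\st_G(m)\in\C\quad\text{for all } m\geq 0. \tag{$*$}
\end{equation*}
Take $H\unlhd G$, write $L=\psi^{-1}(H\times\dots\times H)$, and assume that $L\leq R'\leq H\leq R$.
Then $G$ has the $\C$-CSP provided that
\begin{enumerate}
\item[(i)] $G$ has the $\C$-CSP modulo $H$, and
\item[(ii)] $H$ has the $\C$-CSP modulo $L$.
\end{enumerate}}

\begin{theorem}[Garrido and Uria-Albizuri]\label{thm:main}
\mainstatement
\end{theorem}

Condition $(*)$ calls for an explanation, as it is not written in \cite[Theorem~1]{gu}.
It is a tacit assumption there: the proof of \cite[Lemma~6]{gu}, on which the theorem rests, uses it explicitly.
It is automatic when $\C$ consists of all finite groups, and it holds for all the groups to which the criterion is applied in \cite{gu}.
We do not prove the statement without $(*)$, because that statement is false.

\begin{proposition}\label{prop:example}
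There are an extension-closed pseudo-variety $\C$ and groups $G$, $R$, $H$ which satisfy every hypothesis of Theorem~\ref{thm:main} except $(*)$, and for which $G$ does not have the $\C$-CSP.
\end{proposition}

The proof in \cite{gu}, which is the only earlier one that we know, works with the filtration of $G$ by the products $L_n$ of $d^n$ copies of $H$.
It shows that each $L_n$ has the $\C$-CSP modulo $L_{n+1}$, proves that the relative property is transitive, deduces by induction that $G$ has the $\C$-CSP modulo every $L_n$, and ends with a lemma on rigid stabilizers.
We dispense with the filtration and with all of these intermediate congruence properties.
Instead, we attach to a homomorphism $\pi$ from $G$ to a group in $\C$ a single finite group $D(\pi)$, the eventual image of the level stabilizers.
Hypotheses (i) and (ii) turn into equalities between such groups, and these give
\[
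D(\pi)=\prod_{|v|=n}D(\pi_v)
\]
for every $n$, where $\pi_v$ is the restriction of $\pi$ to the copy of $H$ at the vertex $v$.
Every factor is trivial once level $n$ has more vertices than the target of $\pi$ has elements.

The ingredients have the following origins.
Images of level stabilizers in finite quotients occur in the description of the congruence kernel in \cite[Section~2.1]{bsz}, from which we also take the notation $v*g$.
The calculation in Lemma~\ref{lem:restriction} is an elementwise form of the modular law step in \cite[Lemma~6]{gu}; the same calculation underlies Merzon's lemma on comparable group topologies.
The last paragraph of the proof of Theorem~\ref{thm:main} is a variant, for finite quotients, of Grigorchuk's commutator argument in the proof of \cite[Theorem~4]{grigorchuk}.
No result of these papers is assumed.

\section{Definitions and preliminaries}\label{sec:definitions}

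\subsection*{Weakly regular branch groups}
The vertices of $T$ are the finite words over an alphabet $X$ of size $d\geq2$, and the root is the empty word $\varnothing$.
Level $m$ consists of the words $v$ of length $|v|=m$.
For $A\leq\Aut T$, we write $\st_A(m)$ for the subgroup of $A$ fixing this level pointwise, and $A'$ for the derived subgroup.

Given a vertex $v$ and $g\in\Aut T$, let $v*g$ be the automorphism that sends $vw$ to $v\,g(w)$ and fixes all words not beginning with $v$.
The map $g\mapsto v*g$ is a homomorphism, and $v*(w*g)=vw*g$.
In this notation, the subgroup $L$ of Theorem~\ref{thm:main} is the direct product of the groups $x*H$ for $x\in X$, and
\begin{equation}\label{eq:levels}
\st_L(m+1)=\prod_{x\in X}x*\st_H(m).
\end{equation}

We call $G\leq\Aut T$ \emph{weakly regular branch over} a non-trivial subgroup $R$ if $G$ is transitive on every level and $x*R\leq R$ for all $x\in X$.
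In that case $v*R\leq R$ for every vertex $v$.
Self-similarity is not required.

\subsection*{The $\C$-congruence subgroup property}
A \emph{pseudo-variety} is a class of finite groups closed under subgroups, quotients and finite direct products.
We fix such a class $\C$ and follow \cite[Definition~5]{gu}.

\begin{definition}
Let $B\unlhd A\leq\Aut T$.
We say that $A$ has the \emph{$\C$-CSP modulo $B$} if, whenever $B\leq N\unlhd A$ and $A/N\in\C$, there is an $m$ with $\st_A(m)\leq N$.
When $B=1$, we say that $A$ has the \emph{$\C$-CSP}.
\end{definition}

In particular, the normality of $L$ in $H$ is part of hypothesis (ii).

\subsection*{Eventual images}
Let $f$ be a homomorphism from $A\leq\Aut T$ to a finite group.
The subgroups $f(\st_A(m))$ decrease with $m$, so for all large $m$ they are equal to
\[
D(f):=\bigcap_{m\geq0}f(\st_A(m)).
\]
Thus $\ker f$ contains a level stabilizer of $A$ exactly when $D(f)=1$.

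\section{Proof of the criterion}

We first express the relative $\C$-CSP in terms of eventual images.

\begin{lemma}\label{lem:restriction}
Suppose that $A\leq\Aut T$ satisfies $(*)$ and has the $\C$-CSP modulo $B$.
Then $D(f)=D(f|_B)$ for every homomorphism $f\colon A\to Q$ with $Q\in\C$.
\end{lemma}

\begin{proof}
Clearly $D(f|_B)\leq D(f)$.
Fix $m$ and put $U=\ker f\cap\st_A(m)$.
As $A/U$ embeds in $Q\times A/\st_A(m)$, we have $A/UB\in\C$, so $\st_A(n)\leq UB$ for some $n\geq m$.
Write $g\in\st_A(n)$ as $ub$ with $u\in U$ and $b\in B$.
Then $f(g)=f(b)$, and $b$ fixes level $m$ because $g$ and $u$ do.
Hence $D(f)\leq f(\st_B(m))$, for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi\colon G\to Q$ be a homomorphism with $Q\in\C$.
We must show that $D(\pi)=1$.
For each vertex $v$, define $\pi_v\colon H\to Q$ by $\pi_v(h)=\pi(v*h)$.
Condition $(*)$ passes from $G$ to its subgroup $H$, so Lemma~\ref{lem:restriction} applies to both (i) and (ii).
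Together with \eqref{eq:levels} for large $m$, it gives
\[
D(\pi)=D(\pi_\varnothing)
\qquad\text{and}\qquad
D(\pi_v)=D(\pi_v|_L)=\prod_{x\in X}D(\pi_{vx}).
\]
Iterating, and then using $L\leq R'$, we obtain for every $n$
\begin{equation}\label{eq:product}
D(\pi)=\prod_{|v|=n}D(\pi_v|_L)\leq\prod_{|v|=n}\pi(v*R)'.
\end{equation}

Choose $n$ with $d^n>|Q|$, and let $|v|=n$.
The stabilizer of $v$ has index $d^n$ in $G$, so it cannot contain $\ker\pi$.
Take $g\in\ker\pi$ moving $v$.
The subgroups $v*R$ and $g(v*R)g^{-1}$ have disjoint supports, so they commute, and they have the same image under $\pi$.
Therefore $\pi(v*R)$ is abelian, and \eqref{eq:product} yields $D(\pi)=1$.
\end{proof}

For completeness we include the partial converse \cite[Corollary~8]{gu}, with the argument given there.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, suppose that $L\unlhd H$, that $\C$ is closed under extensions, and that $G/H\in\C$.
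Then the $\C$-CSP for $G$ is equivalent to \textup{(i)} and \textup{(ii)} together.
\end{corollary}

\begin{proof}
Assume that $G$ has the $\C$-CSP, so that (i) is immediate.
Let $K\unlhd H$ with $H/K\in\C$, and let $N$ be the intersection of the finitely many $G$-conjugates of $K$.
Then $H/N\in\C$, hence $G/N\in\C$, and so $K\geq N\geq\st_G(m)\geq\st_H(m)$ for some $m$.
This proves (ii).
The other direction is Theorem~\ref{thm:main}.
\end{proof}

\section{Example: the criterion fails without \texorpdfstring{$(*)$}{(*)}}

This section proves Proposition~\ref{prop:example} and plays no part in the proof above.
Let $\C$ be the class of finite groups of order prime to $13$, which is an extension-closed pseudo-variety.
We use two standard facts.
The group $\SL_2(\F_5)$ is perfect of order $120$, and in particular lies in $\C$.
The only non-trivial quotients of $\SL_2(\F_{25})$ are itself and $\PSL_2(\F_{25})$, of orders $15600$ and $7800$, and neither lies in $\C$.

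\subsection*{The group $H$}
Take as alphabet $X$ the set of $2\times2$ matrices over $\F_{25}$, and let $P$ be the group of permutations
\[
p_{M,c}\colon x\mapsto Mx+c\qquad(M\in\SL_2(\F_5),\ c\in X).
\]
It is transitive on $X$.
It is also perfect, because $\SL_2(\F_5)$ is perfect and the commutators of $p_{-I,0}$ with translations give all translations.
Let $P$ act on $T$ by changing the first letter of each word, and put
\[
H=\langle\, v*p \mid v \text{ a vertex},\ p\in P\,\rangle .
\]
Then $H$ is perfect and transitive on every level.
The generators with $v\neq\varnothing$ generate $L=\prod_{x\in X}x*H$, which is normalized by $P$.
Hence $H=L\rtimes P$ and $L=\st_H(1)$.
Let $\lambda\colon H\to\SL_2(\F_5)$ be the homomorphism that is trivial on $L$ and sends $p_{M,c}$ to $M$.

\subsection*{The group $G$}
Let $S=\SL_2(\F_{25})$ act on $T$ by $s(x_1\dots x_n)=(x_1s^{-1})\dots(x_ns^{-1})$.
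Left and right multiplication of matrices commute, so
\[
s\,(v*p_{M,c})\,s^{-1}=s(v)*p_{M,\,cs^{-1}}.
\]
Thus $S$ normalizes $H$, and $\lambda$ is invariant under conjugation by $S$.
An element of $H$ alters letters in only finitely many positions, whereas a non-trivial element of $S$ alters every letter of each word $II\dots I$.
Therefore $H\cap S=1$.
We set $G=H\rtimes S\leq\Aut T$, and extend $\lambda$ to a homomorphism $\pi\colon G\to\SL_2(\F_5)$ that is trivial on $S$.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The group $G$ is weakly regular branch over $R=H$, and $L\leq R'=H=R$.
Hypothesis (i) holds because $G/H\cong S$ has no non-trivial quotient in $\C$.
Hypothesis (ii) holds because $L=\st_H(1)$.

For $n\geq1$, let $z_n$ be the automorphism that negates the first $n$ letters of a word.
It is a product of the elements $v*p_{-I,0}$ with $|v|<n$, so $z_n\in H$ and $\lambda(z_n)=-I$.
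The central element $z=-I$ of $S$ negates every letter.
It follows that
\[
z_nz\in\st_G(n)\qquad\text{and}\qquad\pi(z_nz)=-I\neq I .
\]
So $\ker\pi$ contains no level stabilizer, although $G/\ker\pi\cong\SL_2(\F_5)$ lies in $\C$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bsz}
L.~Bartholdi, O.~Siegenthaler and P.~Zalesskii,
\emph{The congruence subgroup problem for branch groups},
Israel J. Math. \textbf{187} (2012), 419--450; arXiv:0902.3220.

\bibitem{dfnt}
E.~Di~Domenico, G.~A. Fern\'andez-Alcober, M.~Noce and A.~Thillaisundaram,
\emph{$p$-Basilica groups},
arXiv:2105.12443.

\bibitem{gu}
A.~Garrido and J.~Uria-Albizuri,
\emph{Pro-$\mathcal{C}$ congruence properties for groups of rooted tree automorphisms},
Arch. Math. (Basel) \textbf{112} (2019), 123--137; arXiv:1709.03899.
Our numbering and our comments on the hypotheses refer to the arXiv version.

\bibitem{grigorchuk}
R.~I. Grigorchuk,
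\emph{Just infinite branch groups},
in: New Horizons in pro-$p$ Groups, Progr. Math. \textbf{184}, Birkh\"auser, Boston, 2000, 121--179.

\bibitem{pervova}
E.~Pervova,
\emph{Profinite completions of some groups acting on trees},
J. Algebra \textbf{310} (2007), 858--879.

\end{thebibliography}

\end{document}
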